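\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\begin{document}

\title{Dark Matter-Wave Solitons in All Bands\\ of an Optical Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the one-dimensional Gross-Pitaevskii equation has dark solitons on nonlinear Bloch waves with any number of nodes per period, for lattices of arbitrary shape and depth. From the upper edge of every open gap for repulsive interactions, and from its lower edge for attractive ones, dark and antidark solitons exist on a whole half-line of chemical potentials, apart from a discrete set. This set is finite in the repulsive case, and it is empty for the first gap of sinusoidal lattices and double-periodic superlattices. In a generic lattice the dark soliton is an exponentially localized $\pi$ phase slip, and the band edge is the exact threshold for such slips.
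\end{abstract}

\section{Introduction}

A Bose-Einstein condensate in an optical lattice combines the band structure of a crystal with the nonlinearity of a superfluid~\cite{Morsch}. The band-edge Bloch states persist in the presence of interactions as nonlinear Bloch waves, and their shape can be tuned by changing the depth of the lattice or by adding a second period.

Such waves can carry {\em dark solitons}, localized defects across which the wave changes sign. In a repulsive condensate the background of the lowest band is positive, and the soliton is a modulated version of the familiar kink. In all higher bands the background has nodes of its own, and so does the staggered background needed by an attractive condensate. Dark solitons of higher bands have been observed in waveguide arrays~\cite{Dong}.

The theory of these states has been largely numerical. Following Alfimov {\it et al.}~\cite{AKS}, Louis {\it et al.}~\cite{LOK} computed on-site and off-site families in the two lowest bands of a lattice and of a superlattice. They found that each family starts at the bottom of a band and continues beyond it, and they expected the same in higher bands. Yulin and Skryabin~\cite{YS} found dark and bright solitons on a background in a coupled-mode model. Dohnal and Uecker~\cite{DU} proved the bifurcation of nonlinear Bloch waves and continued out-of-gap solitons numerically. Staggered dark solitons in focusing media were computed recently by Ye {\it et al.}~\cite{Ye}. Rigorous results are available for the discrete model at weak coupling~\cite{PK}. For the continuous model, Torres and Konotop~\cite{TK} proved existence on a positive background (see~\cite{Sourdis} for nonlinear lattices), and Bengel and de Rijk~\cite{BdR} constructed fronts and multifronts by perturbing the lattice-free soliton. The coding of stationary states by Alfimov and Avramenko~\cite{AA} includes sign-changing waves, but its hypotheses are checked numerically. We know of no global existence theorem for dark solitons on a background with nodes.

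In this paper we prove such a theorem for all bands and both signs of the interaction, with no small parameter. We glue solutions at their nodes, as in the method of Nehari~\cite{Nehari,TV} and its sublinear version~\cite{OV}. The nodes then behave as a Frenkel-Kontorova chain, and the solitons are its discommensurations. The ordering arguments for this chain are those of Aubry-Mather theory~\cite{ALD,Mather,Bangert}, which has been applied to superlinear Duffing equations at large amplitude~\cite{Pei}. Its usual hypotheses are not available here: the interaction between nodes vanishes on an open set, and for attractive condensates it need not be differentiable. We replace the twist condition by an exchange inequality that holds at all amplitudes (Lemma~\ref{exch}). We first construct the backgrounds, then the solitons (Theorems~\ref{main}--\ref{sym}), and finally return to the lattices of~\cite{LOK} (Theorem~\ref{single} and Section~\ref{super}).

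\section{Model}

We consider the Gross-Pitaevskii equation
\[
i\psi_t=-\tfrac12\psi_{xx}+V(x)\psi+g|\psi|^2\psi ,\qquad g\ne0,
\]
where $V$ is any real $C^1$ function of period $T$. The main example is the potential of~\cite{LOK},
\begin{equation}\label{SL}
V(x)=U[\varepsilon\sin^2x+(1-\varepsilon)\sin^22x],\qquad U>0,\quad 0\le\varepsilon\le1 .
\end{equation}
Real stationary states $\psi=(2|g|)^{-1/2}u(x)e^{-i\mu t}$ satisfy
\begin{equation}\label{GP}
-u''+Wu+\sigma u^3=0,\qquad W=2(V-\mu),\quad \sigma=\operatorname{sgn}g .
\end{equation}
Thus $\sigma=1$ is the repulsive case and $\sigma=-1$ the attractive one. The zeros of a nontrivial solution are simple, and we call them nodes.

Fix an integer $q\ge1$, and let $\mathcal P_q$ be the class of functions with $f(x+T)=(-1)^qf(x)$. A {\em $q$-node Bloch wave} is a solution $\phi\in\mathcal P_q$ of (\ref{GP}) with $q$ nodes per period. A {\em background} is a $q$-node Bloch wave with the least value of $\int_0^T\phi^4dx$. Uniqueness of a background always means uniqueness up to sign. It is {\em hyperbolic} if the equation $Lf=0$, where
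\[
L=-\partial_x^2+W+3\sigma\phi^2 ,
\]
has no Floquet multiplier on the unit circle. By the stable manifold theorem, a solution that tends to a hyperbolic background does so exponentially.

\section{The band-gap spectrum and nonlinear Bloch waves}

\subsection{Linear spectrum}

Let $\mu_q^-\le\mu_q^+$ be the edges of the $q$th finite gap of $-\frac12\partial_x^2+V$, so that $\mu_q^+$ is the bottom of band $q+1$. The gap is open if $\mu_q^-<\mu_q^+$. We use the following facts on Hill's equation~\cite{Eastham}. The Bloch states at $\mu_q^\pm$ belong to $\mathcal P_q$ and have $q$ zeros per period. Solutions have on average $q$ zeros per period exactly when $\mu\in[\mu_q^-,\mu_q^+]$. As $\xi$ varies, the $q$th Dirichlet eigenvalue on $(\xi,\xi+T)$ sweeps out $[\mu_q^-,\mu_q^+]$.

The solitons will exist on the half-line
\[
I_q=(\mu_q^+,\infty)\quad(\sigma=1),\qquad I_q=(-\infty,\mu_q^-)\quad(\sigma=-1).
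\]
Let $z(a)$ be the first zero after $a$ of a nontrivial solution of $f''=Wf$ with $f(a)=0$. Either $z\equiv\infty$, or $z$ is an increasing homeomorphism with $z(a+T)=z(a)+T$. We call a pair $(n,k)$ of positive integers {\em admissible} if the $n$th iterate of $z$ satisfies
\begin{equation}\label{adm}
\sigma\,[\xi+kT-z^n(\xi)]>0\quad\text{for all }\xi .
\end{equation}
Multiples of an admissible pair are admissible. By Sturm's theorem and the last fact above, $(q,1)$ is admissible if and only if $\mu\in I_q$. In that case (\ref{adm}) holds for $(q,1)$ with a uniform margin $\delta>0$, and for $(kq,k)$ with margin $k\delta$. Hence $(kq\pm1,k)$ is admissible for all large $k$.

\subsection{The chain of nodes}

For a function on an interval $(a,b)$ put
\[
Q(v)=\int(v'^2+Wv^2)\,dx,\qquad N(v)=\int v^4dx,\qquad F=\frac Q2+\frac{\sigma N}4 ,
\]
and define
\[
\lambda(a,b)=\min_{v\in H^1_0(a,b)\setminus\{0\}}\frac{Q(v)}{\sqrt{N(v)}},\qquad
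G(a,b)=\tfrac14\bigl(\max\{0,-\sigma\lambda(a,b)\}\bigr)^2 .
\]
For $a\ge b$ we set $G=0$ if $\sigma=1$, and $G=\infty$ if $\sigma=-1$. The number $\lambda$ has the sign of $z(a)-b$, decreases strictly when the interval is enlarged, and tends to $\infty$ as $b-a\to0$. Optimizing over multiples of $v$ gives
\[
G=-\min_vF(v)\quad(\sigma=1),\qquad G=\min_{v\ne0}\max_{t\ge0}F(tv)\quad(\sigma=-1).
\]

An interval is {\em active} if $0<G<\infty$. If $w$ is then a positive minimizer for $\lambda$ with $N(w)=1$, the function $|\lambda|^{1/2}w$ is a positive Dirichlet solution of (\ref{GP}). We call it an {\em arch}. When $G=0$ the arch is zero by definition. Every positive Dirichlet solution $v$ satisfies
\begin{equation}\label{least}
N(v)\ge4G(a,b),\quad\text{with equality exactly for arches.}
\end{equation}
For $\sigma=-1$ this follows from $Q(v)=N(v)$. For $\sigma=1$ it holds because the positive Dirichlet solution is unique~\cite{BO}. In the attractive case an interval may carry several arches.

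\begin{lemma}\label{match}
If $t\mapsto G(a,t)+G(t,b)$ has a finite local minimum at $t=c$, then $|u'(c)|=|v'(c)|$ for any arches $u$ on $(a,c)$ and $v$ on $(c,b)$.
\end{lemma}

\begin{proof}
Transplant a minimizer $w$ affinely to nearby intervals. Its quotient $Q/\sqrt N$ is a $C^1$ upper bound for $\lambda$, exact at the original interval. By the variable-endpoint formula, its derivatives there with respect to the left and right ends are $w'^2$ and $-w'^2$, evaluated at these ends. For $\sigma=-1$ this gives a $C^1$ upper bound for $G$, exact at the original interval, with derivatives
\begin{equation}\label{der}
\partial_a=-\tfrac\sigma2u'(a)^2,\qquad \partial_b=\tfrac\sigma2u'(b)^2 ,
\end{equation}
where $u$ is the arch. For $\sigma=1$ the positive minimizer on an active interval is unique, so $\lambda$ itself is $C^1$ there. Since $\lambda$ is locally Lipschitz and the arch is $O(|\lambda|^{1/2})$, the function $G$ is $C^1$ on $\R^2$, with derivatives (\ref{der}). In both cases a $C^1$ function with derivative $\frac\sigma2[u'(c)^2-v'(c)^2]$ has a local minimum at $c$.
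\end{proof}

A {\em chain} is a sequence $\bx=(x_j)_{j\in\Z}$ with all $G(x_j,x_{j+1})$ finite. It is {\em balanced} if the slopes of adjacent arches match as in Lemma~\ref{match}. It is {\em minimal} if no change of finitely many $x_j$ lowers the sum of the terms $G(x_j,x_{j+1})$. Minimal chains are balanced.

A nonzero arch has nonzero end slopes. Hence in a balanced chain either all intervals are active or none is. In an active balanced chain each arch is fixed by the slope of its neighbour, so it is unique. Taking the $j$th arch with the sign $(-1)^j$ gives a solution of (\ref{GP}) on $\R$ with nodes $x_j$.

We shall repeatedly use the following compactness property.
\begin{itemize}
\item[(C)] If minimal chains converge node by node, with each term $G(x_j,x_{j+1})$ bounded, the limit is a minimal chain. If it is active, the corresponding solutions converge in $C^1_{\rm loc}$. The same holds when $V$ and $\mu$ vary and converge.
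\end{itemize}
Indeed, $G$ is continuous wherever it is finite, and for $\sigma=-1$ a bound on $G$ keeps nodes apart. The identities $N=4G$ and $Q=-\sigma N$ bound the arches in $H^1$, hence in $C^2$, and a limit of arches is an arch.

\begin{lemma}[exchange inequality]\label{exch}
For $a\le a'$ and $b\le b'$,
\begin{equation}\label{monge}
G(a,b)+G(a',b')\le G(a,b')+G(a',b).
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma=1$, and let $u,v$ be the arches on $(a,b)$ and $(a',b')$, extended by zero. Then $\max(u,v)$ vanishes outside $(a,b')$, and $\min(u,v)$ vanishes outside $(a',b)$. Their values of $F$ add up to $F(u)+F(v)$, which gives (\ref{monge}).

Let $\sigma=-1$. We may assume $a<a'<b<b'$, the other cases being trivial. Both terms on the left are at most $G(a',b)$, so we may also assume that both are positive. Let $w_1$ and $w_2$ be positive minimizers for $\lambda(a,b')$ and $\lambda(a',b)$. For $y\in(a',b)$ put $\kappa=w_1(y)/w_2(y)$ and
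\[
v_1=\begin{cases}w_1&\text{on }(a,y),\\ \kappa w_2&\text{on }(y,b),\end{cases}\qquad
v_2=\begin{cases}\kappa w_2&\text{on }(a',y),\\ w_1&\text{on }(y,b').\end{cases}
\]
Then $v_1\in H_0^1(a,b)$ and $v_2\in H^1_0(a',b')$. For every $t\ge0$,
\begin{equation}\label{paste}
F(tv_1)+F(tv_2)=F(tw_1)+F(t\kappa w_2)\le G(a,b')+G(a',b).
\end{equation}
The function $F(tv_i)$ is maximal at $t^2=r_i(y)=Q(v_i)/N(v_i)>0$.

As $y\downarrow a'$ we have $\kappa\to\infty$, so $r_1=O(\kappa^{-2})\to0$. Meanwhile $v_2$ stays bounded, because $w_2$ increases near $a'$, and $\int v_2'^2\ge w_1(y)^2/(y-a')\to\infty$. Thus $r_2\to\infty$. As $y\uparrow b$ the roles of $v_1$ and $v_2$ are exchanged. Hence $r_1(y)=r_2(y)$ for some $y$. At this $y$ and $t^2=r_1(y)$, both terms on the left of (\ref{paste}) are maximal in $t$. Their sum is therefore at least $G(a,b)+G(a',b')$.
\end{proof}

We compare chains node by node, and $\bx<\by$ means $x_j<y_j$ for all $j$.

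\begin{lemma}\label{touch}
Let $\bx\le\by$ be active chains in which every node minimizes the sum of its two adjacent terms. Then $\bx=\by$ or $\bx<\by$.
\end{lemma}

\begin{proof}
Suppose $x_j=y_j=c$. Write $a=x_{j-1}\le a'=y_{j-1}$ and $b=x_{j+1}\le b'=y_{j+1}$. By (\ref{monge}),
\begin{align*}
G(a,t)-G(a,c)&\ge G(a',t)-G(a',c)&&(t>c),\\
G(t,b')-G(c,b')&\ge G(t,b)-G(c,b)&&(t<c).
\end{align*}
Use the hypothesis on $\by$ for $t>c$ and that on $\bx$ for $t<c$. It follows that $G(a,t)+G(t,b')$ is minimal at $t=c$. By Lemma~\ref{match} the two solutions have the same slope at $c$, up to sign. They therefore agree up to sign, and $\bx=\by$.
\end{proof}

\subsection{Nonlinear Bloch waves}

From now on $\mu\in I_q$, unless stated otherwise. Define the index shift and the lattice translation by
\[
(s\bx)_j=x_{j+1},\qquad(\tau\bx)_j=x_{j+q}-T .
\]
Let $M_{n,k}$ be the set of minimizers of $S=\sum_{j=0}^{n-1}G(x_j,x_{j+1})$ among chains with $x_{j+n}=x_j+kT$. It is invariant under $s$ and $\tau$. Write $M=M_{q,1}$, and let $A$ be the minimum of $S$ for this pair.

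\begin{lemma}\label{per}
If $(n,k)$ is admissible, then $M_{n,k}$ is nonempty and consists of active minimal chains. Any two of them are equal or strictly ordered. Conversely, a minimal chain with $\tau\bX=\bX$ belongs to $M$.
\end{lemma}

\begin{proof}
Normalize $x_0\in[0,T]$. For $\sigma=-1$ chains are increasing, so a minimizer exists by compactness. For $\sigma=1$ there are active intervals, and $G$ is superadditive and periodic. Thus $G(a,b)\to\infty$ as $b-a\to\infty$. The spacings in a minimizing sequence are bounded above and have a fixed sum, so again a minimizer exists.

Let $n\ge2$. Each node of a minimizer then minimizes its two adjacent terms, so the chain is balanced. If it were inactive, we would have $\sigma[x_{j+1}-z(x_j)]\le0$ for all $j$. Iterating gives $\sigma[x_0+kT-z^n(x_0)]\le0$, contrary to (\ref{adm}). By (\ref{monge}), the nodewise minimum and maximum of two minimizers are minimizers. Lemma~\ref{touch} now gives the strict ordering.

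Let $n\ge1$ and $m\ge2$. The map $x_j\mapsto x_{j+n}-kT$ preserves the order of $M_{mn,mk}$, and its $m$th power is the identity there. So it is itself the identity, and $M_{mn,mk}=M_{n,k}$. This covers $n=1$. It also proves minimality, because any finite change can be repeated with a long period.

For the converse, choose $\mathbf Z\in M$ with $X_0<Z_0\le X_0+T$. Replace $X_1,\dots,X_{mq-1}$ by $Z_0,\dots,Z_{(m-2)q}$, followed by $2q-2$ equally spaced points before $X_{mq}$. Minimality gives $mS(\bX)\le(m-2)A+C$, with $C$ independent of $m$. Hence $S(\bX)\le A$.
\end{proof}

By (\ref{least}) and Lemma~\ref{per}, backgrounds exist for every $\mu\in I_q$. They are exactly the solutions built on chains of $M$, up to sign, and $\int_0^T\phi^4=4A$. Let $K$ be the set of all nodes of all backgrounds. It is closed, and each of its points is a node of exactly one background. We put
\[
\mathcal E_q=\{\mu\in I_q:\ K=\R\}.
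\]
For $\mu\in\mathcal E_q$ the background slides freely through the lattice, as it does for constant $V$.

\begin{lemma}\label{lin}
Let $\bX\in M$ be a limit of active minimal chains, each strictly above or strictly below $\bX$, and let $\phi$ be its background. Then nontrivial solutions of $Lf=0$ have on average $q$ zeros per period, and none of them vanishes at both $X_0$ and $X_0+T$. If $L$ has no kernel in $\mathcal P_q$, then $\phi$ is hyperbolic.
\end{lemma}

\begin{proof}
Let $\rho$ be the average number of zeros per period. Sturm comparison with $-\phi''+(W+\sigma\phi^2)\phi=0$ gives $\sigma(q-\rho)\ge0$. We prove the opposite inequality.

Let $\sigma=1$, and let $\phi_n\to\phi$ be the solutions of the approximating chains. Normalize $\phi_n-\phi$ by the size of its Cauchy data at $0$. A subsequence converges in $C^1_{\rm loc}$ to a nontrivial solution $f$ of $Lf=0$. For $|j|\le J$ and large $n$, the values $\phi_n(X_j)-\phi(X_j)=\phi_n(X_j)$ alternate in sign. The zeros of $f$ are simple, so $f$ has at least $2J$ zeros in $[X_{-J},X_J]$. Thus $\rho\ge q$.

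Let $\sigma=-1$. We bound the Morse index, in the spirit of~\cite{BW}. Take $f\in C^2[X_0,X_k]$ that vanishes at the ends and satisfies $\int_{X_j}^{X_{j+1}}\phi Lf=0$ for $0\le j<k$. For small $\eta$, the function $v=\phi+\eta f$ has $k$ nodal intervals, whose ends are within $O(\eta)$ of the $X_j$. On the $j$th of them,
\[
Q_j-N_j=\int v(-v''+Wv-v^3)\,dx=O(\eta^2).
\]
Since $Q_j^2/4N_j$ is at least the value of $G$ on that interval, minimality of $\bX$ gives
\[
F(v)=\sum_j\frac{Q_j^2-(Q_j-N_j)^2}{4N_j}\ge F(\phi)-O(\eta^4).
\]
Hence $\int fLf\ge0$ under $k$ linear constraints. So $L$ has at most $k$ negative Dirichlet eigenvalues on $(X_0,X_k)$ for every $k$, and $\rho\le q$.

If $f$ vanished at $X_0$ and $X_0+T$, its zeros would be $T$-periodic. Then $f$ and $\phi$ would both vanish at these two points and have $q-1$ zeros between them, contrary to the strict Sturm comparison theorem. Finally, $\rho=q$ places $0$ in the closed $q$th gap of $L$. The edges of this gap are eigenvalues in $\mathcal P_q$, which proves the last assertion.
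\end{proof}

\begin{lemma}\label{edge}
If the $q$th gap is open and $\mu\in I_q$ is close to the endpoint $\mu_*$ of $I_q$, then the background is unique and $L$ has no kernel in $\mathcal P_q$.
\end{lemma}

\begin{proof}
Testing $S$ on the zeros of the band-edge Bloch state $\chi$ shows that $A\to0$ as $\mu\to\mu_*$. Thus all backgrounds tend to zero in $H^1$, and hence in $C^2$. The eigenvalue $\mu_*$ is simple in $\mathcal P_q$. By the Crandall-Rabinowitz theorem~\cite{CR}, all small nontrivial solutions in $\mathcal P_q$ lie on one analytic curve
\[
\phi=t\chi+O(t^3),\qquad \mu=\mu_*+\sigma t^2\frac{\int\chi^4}{2\int\chi^2}+O(t^4).
\]
For each $\mu$ this gives just one pair $\pm\phi$. The only eigenvalue of $-\partial_x^2+W+\sigma\phi^2$ near zero in $\mathcal P_q$ is zero itself. Adding the small term $2\sigma\phi^2$, which has one sign, moves it strictly away from zero.
\end{proof}

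\section{Dark solitons}

\subsection{Arbitrary lattices}

By a {\em soliton} we mean a solution $u$ of (\ref{GP}) that tends, with its derivative, to backgrounds $\phi^\pm$ as $x\to\pm\infty$, and whose nodes satisfy $x_j-X_j^\pm\to0$ as $j\to\pm\infty$. Here $\bX^\pm\in M$ are chains of $\phi^\pm$, and we require either
\[
s^{-1}\bX^-\le\bX^+<\bX^-\quad\text{(compressed)}
\]
or
\[
\bX^-<\bX^+\le s\bX^-\quad\text{(dilated)}.
\]
If the background $\phi$ is unique, $M$ consists of the index shifts of one chain, so $\bX^+=s^{\mp1}\bX^-$. The soliton is then a $\pi$ phase slip from $\phi$ to $-\phi$, with one extra node if compressed and one missing node if dilated.

We call a soliton {\em dark} if it is compressed and $\sigma=1$, or dilated and $\sigma=-1$. Otherwise we call it {\em antidark}. Inequality (\ref{deficit}) below justifies these names.

\begin{theorem}\label{main}
Let $V$ be a periodic $C^1$ potential, $q\ge1$ and $\sigma=\pm1$.
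\begin{itemize}
\item[(i)] For every $\mu\in I_q\setminus\mathcal E_q$ there are a dark soliton $u_d$ and an antidark soliton $u_a$. If the background $\phi$ is unique, then
\begin{equation}\label{deficit}
\liminf_{R\to\infty}\int_{-R}^R(\phi^4-u_d^4)\,dx>0>\limsup_{R\to\infty}\int_{-R}^R(\phi^4-u_a^4)\,dx .
\end{equation}
\item[(ii)] If the $q$th gap is open, $\mathcal E_q$ has no accumulation point in $\R$, and it is finite when $\sigma=1$. If the gap is closed, $\sigma=1$ and $V$ is not constant, then $\mathcal E_q$ is bounded and can accumulate only at $\mu_q^+$.
\item[(iii)] If $\mu\notin I_q$, there is no dark $\pi$ phase slip on any $q$-node Bloch wave $\phi$. That is, no solution joins $\phi$ to $-\phi$ with one extra node when $\sigma=1$, or with one missing node when $\sigma=-1$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of (i)]
We obtain the solitons as limits of periodic soliton trains. Fix $m\notin K$. For large $k$ take $\bx\in M_{kq-1,k}$, so that $\tau^k\bx=s\bx>\bx$. Since $M_{kq-1,k}$ is ordered,
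\begin{equation}\label{order}
\bx<\tau\bx<\tau^2\bx<\dots<\tau^k\bx=s\bx .
\end{equation}
After applying a power of $\tau$, we may assume $x_0\le m<(\tau\bx)_0$.

By (\ref{order}), $x_{j+1}-x_j\le2T$ and $x_{j+q+1}-x_j\ge T$. Comparison with equally spaced nodes between $x_j$ and $x_{j+q+1}$ bounds $G(x_j,x_{j+1})$ uniformly in $j$ and $k$. By (C), a subsequence converges as $k\to\infty$ to a minimal chain, again denoted by $\bx$. It satisfies
\[
\bx\le\tau\bx,\qquad \tau^i\bx\le s\tau^{-i}\bx\quad(i\ge0),\qquad x_0\le m\le(\tau\bx)_0 .
\]
The monotone limits $\bX^\pm=\lim_{i\to\infty}\tau^{\pm i}\bx$ therefore exist, and $\bX^+\le s\bX^-$. They are minimal and fixed by $\tau$, so they lie in $M$ by Lemma~\ref{per}. Since $X_0^-\le m\le X_0^+$ and $m\notin K$, we have $\bX^-<\bX^+$.

The distant intervals of $\bx$ are active, and $\bx$ is balanced, so all its intervals are active. Its solution tends to $\phi^\pm$ by (C), and is a dilated soliton. Lemma~\ref{touch} also gives $\bX^-<\bx<\bX^+$. For $M_{kq+1,k}$ we have $\tau^k\bx=s^{-1}\bx$, so the order in (\ref{order}) is reversed. The same bounds on the spacings hold, and the same argument gives a compressed soliton.

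To prove (\ref{deficit}), consider the following move on an active chain: insert a node if $\sigma=1$, or delete one if $\sigma=-1$. It strictly lowers the sum of the terms $G$. For $\sigma=1$ this is because the minimizer of $F$ has no interior zero, and for $\sigma=-1$ it follows from the strict monotonicity of $\lambda$.

Take a long window whose ends are nodes of $\phi$, and hence within $o(1)$ of nodes of the soliton. Apply the move at a fixed place to the chain of $\phi$, lowering the sum by some $\delta>0$. The result has as many nodes in the window as $u_d$. Since the chain of $u_d$ is minimal, $\int u_d^4\le\int\phi^4-4\delta+o(1)$. Applying the move to the chain of $u_a$, and using the minimality of the chain of $\phi$, gives the other inequality. The choice of window is immaterial, because $u^4-\phi^4\to0$ at infinity.
\end{proof}

\begin{proof}[Proof of (ii)]
We first show that $\mathcal E_q$ either equals $I_q$ or has no accumulation point in $I_q$. An analogous alternative is known for analytic families of twist maps~\cite{AMS}.

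By (C), $\mathcal E_q$ is closed in $I_q$. Let $\mu_0\in I_q$ be an accumulation point. At $\mu_0$, each $\xi$ is a node of exactly one background, whose slope $p_0(\xi)>0$ there depends continuously on $\xi$. These backgrounds form an ordered continuum, so Lemma~\ref{lin} applies to each of them.

Let $Y(x;\xi,p,\mu)$ solve (\ref{GP}) with $Y(\xi)=0$ and $Y'(\xi)=p$. It is $C^1$ in $\xi$ and analytic in $(p,\mu)$. Lemma~\ref{lin} gives $\partial_pY(\xi+T)\ne0$ at $(p_0(\xi),\mu_0)$. By the implicit function theorem and periodicity in $\xi$, there is an interval $J$ around $\mu_0$ on which the equation $Y(\xi+T)=0$ has a unique root $p(\xi,\mu)$ near $p_0(\xi)$, for all $\xi$. This root is $C^1$ in $\xi$ and analytic in $\mu$.

Shrink $J$ so that these solutions have $q-1$ nodes in $(\xi,\xi+T)$. By (C) we may also arrange that, for $\mu\in J$, every background with a node at $\xi$ has slope $\pm p(\xi,\mu)$ there. For each $\xi$, the analytic function
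\[
\mu\mapsto Y'(\xi+T;\xi,p(\xi,\mu),\mu)-(-1)^qp(\xi,\mu)
\]
then vanishes on $\mathcal E_q\cap J$, and hence on all of $J$.

Thus for every $\mu\in J$ we have a $C^1$ family of $q$-node Bloch waves, parametrized by $\xi$. They are critical points of $F$ over one period in $\mathcal P_q$, so $F=-\sigma N/4$ is constant along the family. The family contains a background, so all its members are backgrounds, and $J\subset\mathcal E_q$. The set of accumulation points is therefore open and closed in $I_q$, which proves the alternative.

If the gap is open, Lemma~\ref{edge} shows that $\mathcal E_q$ avoids a neighbourhood of the endpoint of $I_q$. It remains to prove that $\mathcal E_q$ is bounded when $\sigma=1$ and $V$ is not constant. As for the transition layers of~\cite{NT}, the reason is that for large $\mu$ a node cannot rest on a slope of the potential.

Choose $\xi$ and $0<r\le T$ with $V'\ge\eta>0$ on $[\xi-r,\xi+r]$, and suppose that a background $\phi$ vanishes at $\xi$. Below, $C$ and $c$ are positive constants independent of large $\mu$. Put
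\[
d=2(\mu-V)-\phi^2,\qquad H=\tfrac12\phi'^2-\tfrac14d^2,
\]
so that $\phi''=-d\phi$ and $H'=V'd$. At a maximum of $\phi^2$ we have $d\ge0$. Hence $\phi^2\le2\mu+C$ and $d\ge-C$ everywhere.

Each of $(\xi-r,\xi)$ and $(\xi,\xi+r)$ contains an interval of length $r/(q+1)$ without nodes. For a test function $\theta$ supported in such an interval, multiplying the equation by $\theta^2/\phi$ gives $\int d\,\theta^2\le\int\theta'^2$. So each outer third of the interval contains a point where $d\le C$. At an interior minimum of $|\phi|$ between these two points we have $d\le0$. Consequently $|\phi^2-2\mu|\le C$ on the middle third. By the mean value theorem, the middle third contains a point where $|\phi'|\le C$, and there $|H|\le C$.

We thus have points $y_-<\xi<y_+$, at distance at least $c$ from $\xi$, with
\[
\int_{y_-}^{y_+}V'd\,dx=H(y_+)-H(y_-)\le C .
\]
However, $|\phi|\le C\mu^{1/2}$ and $|\phi''|\le C\mu^{3/2}$ imply $|\phi'|\le C\mu$. So $d\ge\mu$ for $|x-\xi|\le c\mu^{-1/2}$, and the integral is at least $c\mu^{1/2}-C$. Therefore $\xi\notin K$ for large $\mu$.
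\end{proof}

\begin{proof}[Proof of (iii)]
Since $(q,1)$ is not admissible, there is $\xi$ with $\sigma[\xi+T-z^q(\xi)]\le0$. Apply Sturm comparison to any nontrivial solution of (\ref{GP}) on $\R$. If $\sigma=1$, it has at most one node in each interval $[a,z(a)]$, and so at most $q$ nodes in $[\xi,\xi+T]$. If $\sigma=-1$, it has a node in each interval $(a,z(a))$, and so at least $q$ nodes in $(\xi,\xi+T)$. The same bounds hold on all lattice translates of these intervals.

In both cases it follows that $\phi(\xi)\ne0$. A dark phase slip would then have $2nq+\sigma$ nodes in $[\xi-nT,\xi+nT]$ for large $n$, which violates these bounds.
\end{proof}

\subsection{Localization and symmetry}

We next show that the solitons are typically exponentially localized $\pi$ phase slips. Their complementary power $\int(\phi^2-u^2)dx$, used in~\cite{LOK} to label the families, is then finite. Part (ii) below is an explicit counterpart of the generic uniqueness of minimizers due to Ma\~n\'e~\cite{Mane}.

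\begin{theorem}\label{generic}
The background is unique and hyperbolic in each of the following cases:
\begin{itemize}
\item[(i)] the $q$th gap is open and $\mu\in I_q$ is close to the band edge;
\item[(ii)] $q$, $\sigma$ and $\mu$ are given, and $V$ belongs to a certain open dense subset of the $T$-periodic $C^1$ potentials for which $\mu\in I_q$.
\end{itemize}
\end{theorem}

\begin{proof}
If the background is unique, then $K\ne\R$. The translates $\tau^i\bx$ of a soliton from Theorem~\ref{main} then satisfy the hypothesis of Lemma~\ref{lin}. So a unique background is hyperbolic whenever $L$ has no kernel in $\mathcal P_q$. Part (i) now follows from Lemma~\ref{edge}.

Uniqueness together with hyperbolicity is an open condition on $V$, by (C) and the implicit function theorem. To prove density, take any background $\phi$ of $V$ and set
\[
V_\delta=V+\tfrac12\sigma\delta\phi^2,\qquad N_0=\int_0^T\phi^4dx .
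\]
For small $\delta>0$ we still have $\mu\in I_q$, and $\sqrt{1-\delta}\,\phi$ is a $q$-node Bloch wave of $V_\delta$.

Take the chain of any background of $V_\delta$. On its $q$ consecutive intervals, let $\ell_j$ and $\ell_j^\delta$ be the values of $2\sqrt G$ for $V$ and $V_\delta$, and let $n_j=(\int\phi^4)^{1/2}$. By the Cauchy-Schwarz inequality the two values of $\lambda$ differ by at most $\delta n_j$. Hence $\ell_j\le\ell_j^\delta+\delta n_j$. Equality requires a positive minimizer $w$ on that interval with $w^2$ proportional to $\phi^2$. In the Euclidean norm of $\R^q$,
\[
\sqrt{N_0}\le|\ell|\le|\ell^\delta|+\delta|n|\le(1-\delta)\sqrt{N_0}+\delta\sqrt{N_0} .
\]
Equality holds throughout, so every interval of the chain is a nodal interval of $\phi$. Thus $\sqrt{1-\delta}\,\phi$ is the unique background of $V_\delta$. Its linearization is $L-2\sigma\delta\phi^2$, whose eigenvalues in $\mathcal P_q$ are strictly monotone in $\delta$. For small $\delta>0$ none of them vanishes.
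\end{proof}

In a symmetric lattice we also recover the two types of solitons computed in~\cite{LOK}.

\begin{theorem}\label{sym}
Let $\sigma=1$, let $V$ be even, and let the background be unique. For each centre $c\in\{0,T/2\}$ there are a dark and an antidark soliton whose densities are symmetric about $c$.
\end{theorem}

Solitons with different centres are not lattice translates of one another, since a density with two centres of symmetry is periodic.

\begin{proof}
Let $\bh$ be the chain of a compressed soliton from Theorem~\ref{main}, so that $\bX^+<\bh<\bX^-$. The dilated case is the same with the inequalities reversed. The reflection $(P\bx)_j=2c-x_{l-j}$ preserves $M$. By uniqueness we can choose the integer $l$ so that $P$ exchanges $\bX^-$ and $\bX^+$. Let $i$ be the least integer greater than $l/2$. Applying a power of $\tau$, we make $h_{i-1}$ and $h_i$ as close as we wish to $X^-_{i-1}$ and $X_i^-$.

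Minimize $\sum_{j=l-n}^{n-1}G(x_j,x_{j+1})$ over the compact set of $P$-symmetric finite sequences with
\[
X_j^+\le x_j\le h_j\quad(i\le j<n),\qquad x_n=X_n^+ .
\]
The derivative with respect to a free node $x_j$ is $2D_j$, where
\[
D_j(\bx)=\partial_bG(x_{j-1},x_j)+\partial_aG(x_j,x_{j+1}).
\]
By (\ref{monge}), $D_j$ is nonincreasing in $x_{j\pm1}$. It vanishes on $\bh$ and on $\bX^+$.

If $x_j=h_j$, then $x_{j\pm1}\le h_{j\pm1}$. Only the left neighbour of $x_i$ needs checking. For even $l$ it is $c=\frac12(X^+_{i-1}+X^-_{i-1})$. For odd $l$ it is $2c-h_i$, which is close to $X^+_{i-1}$. Both lie below $h_{i-1}$. Hence $D_j\ge0$, while minimality gives $D_j\le0$.

If $x_j=X_j^+$, then likewise $x_{j\pm1}\ge X^+_{j\pm1}$, the left neighbour of $x_i$ now being $c$ or $X^-_{i-1}$. Hence $D_j\le0$, while minimality gives $D_j\ge0$.

So $D_j=0$ at every free node, and by symmetry at the reflected and central nodes. Letting $n\to\infty$ along a subsequence gives a balanced symmetric chain. It tends to $\bX^+$ on the right, being squeezed between $\bX^+$ and $\bh$, and to $\bX^-$ on the left by symmetry. It is therefore active, and its solution is the required soliton.
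\end{proof}

\subsection{Single-periodic lattices}

All gaps of a sinusoidal lattice are open~\cite{Ince}, so Theorem~\ref{main} applies to it for every $q$. For $q=1$ we can remove the exceptional set and prove uniqueness for all $\mu$.

In this case $K$ is the set of maximizers of $\sigma\Lambda$, where $\Lambda(\xi)=\lambda(\xi,\xi+T)$. We compare values of $\Lambda$ by polarization~\cite{BS}.

\begin{lemma}\label{pol}
If $V(c+y)>V(c-y)$ for all $y\in(0,T/2)$, then $\Lambda(c+t)<\Lambda(c-t)$ for all $t\in(0,T/2)$.
\end{lemma}

\begin{proof}
Extend a positive minimizer $w$ for $\Lambda(c-t)$ periodically. For each $y\in[0,T/2]$, put the smaller of the values $w(c\pm y)$ at $c+y$ and the larger at $c-y$. The new periodic function vanishes at $c+t$, and has the same $\int w'^2$ and $\int w^4$. Its value of $\int Vw^2$ is strictly smaller, because $w(c+t)>0=w(c-t)$.
\end{proof}

\begin{theorem}\label{single}
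Let $V$ be even with $V'>0$ on $(0,T/2)$, and let $q=1$. For every $\mu\in I_1$ the background is unique and hyperbolic. Its nodes lie at the minima of $V$ if $\sigma=1$, and at the maxima if $\sigma=-1$. Consequently, an exponentially localized dark $\pi$ phase slip on a one-node Bloch wave exists if and only if $\mu\in I_1$. For $\sigma=1$, both the on-site and the off-site dark soliton exist for every $\mu>\mu_1^+$.
\end{theorem}

\begin{proof}
The potential is a strictly increasing function of $-\cos(2\pi x/T)$, so Lemma~\ref{pol} applies for every $c\in(0,T/2)$. The even function $\Lambda$ therefore decreases strictly on $[0,T/2]$. This gives the positions of the nodes and uniqueness. In particular, $\phi$ is odd about one of the points $0$, $T/2$ and even about the other.

Suppose that $Lf=0$ for some nonzero $f\in\mathcal P_1$. We may take $f$ even or odd about $0$, and it then has the opposite parity about $T/2$. By Lemma~\ref{lin}, $f$ has one zero per period, and this zero is not a node of $\phi$. So $f$ has one sign on $(0,T/2)$, and it has the same parities as $\phi'$. The Wronskian of $f$ and $\phi'$ thus vanishes at $0$ and $T/2$. Since $L\phi'=-2V'\phi$, we obtain
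\[
\int_0^{T/2}V'\phi f\,dx=0,
\]
which is impossible because the integrand has a strict sign. Hence $\phi$ is hyperbolic. The remaining claims follow from Theorems~\ref{main} and~\ref{sym}.
\end{proof}

\subsection{Superlattices}\label{super}

The potential (\ref{SL}) satisfies the hypothesis of Theorem~\ref{single} for $\varepsilon=0$, with $T=\pi/2$. It also does so for $\varepsilon\ge4/5$, with $T=\pi$, because
\[
V'(x)=U\sin2x\,[\varepsilon+4(1-\varepsilon)\cos2x].
\]
For $0<\varepsilon<4/5$ each period contains a large well at $0$ and a small well at $\pi/2$. In this case
\[
V(\pi/4+y)-V(\pi/4-y)=U\varepsilon\sin2y>0,\qquad 0<y<\pi/2 .
\]
Lemma~\ref{pol} with $c=\pi/4$ gives $\Lambda(\pi/2-\xi)<\Lambda(\xi)$ for $|\xi|<\pi/4$. The nodes of every one-node background therefore lie within $\pi/4$ of the large wells if $\sigma=1$, and within $\pi/4$ of the small wells if $\sigma=-1$. In particular $\mathcal E_1$ is empty.

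Thus, for every $U$ and $\varepsilon$, dark and antidark solitons exist at all chemical potentials above the first mini-gap of a repulsive condensate, and at all chemical potentials below it for an attractive one. This includes the superlattice $\varepsilon=0.3$ studied in~\cite{LOK}.

\section{Conclusions}

We have proved that the upper edge of every open gap of an optical lattice generates dark and antidark solitons of a repulsive condensate, and that the lower edge does so for an attractive one. They exist arbitrarily far from the edge, except possibly on a discrete set of chemical potentials, and no dark $\pi$ phase slip with the same number of background nodes exists on the other side of the edge. In symmetric repulsive lattices with a unique background, both on-site and off-site solitons occur.

Three questions remain open. We have not shown that $\mathcal E_q$ is empty for $q\ge2$. We have proved uniqueness of the background only near the band edge, for generic lattices, and for the first gap of even single-well lattices; where it fails, a soliton of Theorem~\ref{main} may join two different backgrounds. Finally, our results concern stationary states and do not decide their dynamical stability.

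\begin{thebibliography}{99}
\bibitem{Morsch} O. Morsch and M. Oberthaler, Rev. Mod. Phys. {\bf 78}, 179 (2006).
\bibitem{Dong} R. Dong, C. E. R\"uter, D. Song, J. Xu and D. Kip, Opt. Express {\bf 18}, 27493 (2010).
\bibitem{AKS} G. L. Alfimov, V. V. Konotop and M. Salerno, Europhys. Lett. {\bf 58}, 7 (2002).
\bibitem{LOK} P. J. Y. Louis, E. A. Ostrovskaya and Yu. S. Kivshar, J. Opt. B {\bf 6}, S309 (2004); arXiv:cond-mat/0311059.
\bibitem{YS} A. V. Yulin and D. V. Skryabin, Phys. Rev. A {\bf 67}, 023611 (2003).
\bibitem{DU} T. Dohnal and H. Uecker, J. Nonlinear Sci. {\bf 26}, 581 (2016); arXiv:1409.4199.
\bibitem{Ye} F. Ye, A. H. Ryazhapov, Y. V. Kartashov and V. V. Konotop, arXiv:2610.30550.
\bibitem{PK} D. E. Pelinovsky and P. G. Kevrekidis, J. Phys. A {\bf 41}, 185206 (2008); arXiv:0802.1653.
\bibitem{TK} P. J. Torres and V. V. Konotop, Commun. Math. Phys. {\bf 282}, 1 (2008).
\bibitem{Sourdis} C. Sourdis, arXiv:1412.8165.
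\bibitem{BdR} L. Bengel and B. de Rijk, arXiv:2502.02467.
\bibitem{AA} G. L. Alfimov and A. I. Avramenko, Physica D {\bf 254}, 29 (2013).
\bibitem{Nehari} Z. Nehari, Acta Math. {\bf 105}, 141 (1961).
\bibitem{TV} S. Terracini and G. Verzini, Nonlinearity {\bf 13}, 1501 (2000).
\bibitem{OV} R. Ortega and G. Verzini, Proc. London Math. Soc. {\bf 88}, 775 (2004).
\bibitem{ALD} S. Aubry and P. Y. Le Daeron, Physica D {\bf 8}, 381 (1983).
\bibitem{Mather} J. N. Mather, Topology {\bf 21}, 457 (1982).
\bibitem{Bangert} V. Bangert, Dynamics Reported {\bf 1}, 1 (1988).
\bibitem{Pei} M. L. Pei, Sci. China Ser. A {\bf 36}, 524 (1993).
\bibitem{Eastham} M. S. P. Eastham, {\it The Spectral Theory of Periodic Differential Equations} (Scottish Academic Press, 1973).
\bibitem{BO} H. Brezis and L. Oswald, Nonlinear Anal. {\bf 10}, 55 (1986).
\bibitem{BW} T. Bartsch and T. Weth, Topol. Methods Nonlinear Anal. {\bf 22}, 1 (2003).
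\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, J. Funct. Anal. {\bf 8}, 321 (1971).
\bibitem{AMS} M.-C. Arnaud, J. E. Massetti and A. Sorrentino, Adv. Math. {\bf 429}, 109175 (2023).
\bibitem{NT} K. Nakashima and K. Tanaka, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 20}, 107 (2003).
\bibitem{Mane} R. Ma\~n\'e, Nonlinearity {\bf 9}, 273 (1996).
\bibitem{Ince} E. L. Ince, Proc. Cambridge Philos. Soc. {\bf 21}, 117 (1922).
\bibitem{BS} F. Brock and A. Yu. Solynin, Trans. Amer. Math. Soc. {\bf 352}, 1759 (2000).
\end{thebibliography}

\end{document}
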